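\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\comp}{(M,\omega,\Phi)}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Monotone tall complexity one $T$-spaces]{A short proof of the classification of compact monotone tall complexity one $T$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

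\begin{document}

\begin{abstract}
Charton, Sabatini and Sepe showed that a compact monotone tall complexity one $T$-space is determined by its Duistermaat-Heckman function. We give a short proof of this theorem. As in their work, the last step is the uniqueness theorem of Karshon and Tolman; what changes is the computation of the invariants that enter it. We find all exceptional orbits at once, by minimizing one component of the moment map over them and applying the weight sum formula at the minimum. The Duistermaat-Heckman function is then read off along edges of the moment polytope. We also recover their results on finiteness, on extension to a toric action and on Fano structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano manifold carries a K\"ahler form that represents its first Chern class. The symplectic counterpart of this property is monotonicity: $(M,\omega)$ is {\bf monotone} if $c_1=\lambda[\omega]$ for some $\lambda\in\R$. A conjecture of Fine and Panov in dimension six \cite{fp} has prompted the question of how close a compact monotone manifold must be to a Fano manifold when it has Hamiltonian symmetries.

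Let $T$ be a compact torus of positive dimension. A {\bf Hamiltonian $T$-space} $\comp$ is a connected symplectic manifold with an effective $T$-action and a moment map $\Phi:M\to\ft^*$. An {\bf isomorphism} of such spaces is a symplectomorphism that intertwines the moment maps; it is automatically equivariant. The {\bf complexity} is $\frac12\dim M-\dim T$. In complexity zero, the work of Delzant \cite{delzant} shows that compact monotone spaces are toric Fano manifolds. A compact complexity one $T$-space is {\bf tall} if none of its reduced spaces $\Phi^{-1}(w)/T$ is a single point. Karshon and Tolman \cite{kt1,kt2,kt3} classified tall spaces by three invariants: the genus, the painting and the Duistermaat-Heckman measure, which is the pushforward of the Liouville measure by $\Phi$.

\subsection{The results}
All results stated in this introduction are due to Charton, Sabatini and Sepe \cite[Section 1.1]{css}. Our contribution is a simpler proof. The main one concerns the {\bf Duistermaat-Heckman function}, the continuous density of the Duistermaat-Heckman measure on $\Phi(M)$.

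\begin{theorem}\label{thm:main}
Let $\comp$ and $(M',\omega',\Phi')$ be compact monotone tall complexity one $T$-spaces. They are isomorphic exactly when they have the same Duistermaat-Heckman function.
\end{theorem}

We only use equality of the measures. That a continuous density exists comes out of the proof, together with a formula for it (Theorem \ref{thm:DH}). The formula leads quickly to the other main results of \cite{css}.

\begin{theorem}\label{thm:finite}
Up to isomorphism, only finitely many compact monotone tall complexity one $T$-spaces have a given reflexive Delzant polytope as moment map image. Up to isomorphism and the action of $\mathrm{GL}(\ell^*)\ltimes\ft^*$ on moment maps, only finitely many compact tall complexity one $T$-spaces satisfy $c_1=[\omega]$.
\end{theorem}

\begin{theorem}\label{thm:extension}
Let $\comp$ be a compact monotone tall complexity one $T$-space. The $T$-action is the restriction of a toric $(T\times S^1)$-action. Moreover, $\omega$ is a K\"ahler form for a $T$-invariant complex structure that makes $M$ a Fano manifold, on which the action extends to an effective holomorphic action of $T_\C$.
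\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{css} first develops the Duistermaat-Heckman function in general, using the wall-crossing formula and the log-concavity theorem of \cite{ck}. It then classifies the isolated fixed points, and rebuilds the set of exceptional orbits from them through an analysis of isotropy submanifolds (`sheets'). Here these steps are replaced by three short arguments.

\begin{enumerate}[leftmargin=*]
\item Starting from a fixed surface of least area and walking along edges, we find a facet with no exceptional orbits above it (Proposition \ref{prop:facet}).
\item Let $\nu$ be the inward normal to this facet. We minimize $\pair{\Phi}{\nu}$ over a connected component of the exceptional set. The weight sum formula determines the local model at any minimum, and in that model $\pair{\Phi}{\nu}$ vanishes on the exceptional set. So the minima form an open and closed subset, and every exceptional point has this model (Proposition \ref{prop:key}).
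\item The Duistermaat-Heckman density is therefore affine on either side of $\nu^\perp$. The two affine functions are compared along the edges that leave the facet (Theorem \ref{thm:DH}).
\end{enumerate}

Several ingredients come from earlier work. The use of a fixed surface of least area goes back to Sabatini and Sepe \cite{ss}, and the resulting facet is the minimal facet of \cite[Section 4.1]{css}. The inequality \eqref{eq:squeeze} is applied to isolated fixed points in \cite[Section 4.2]{css}. The new point is that it can be applied at a minimum with arbitrary stabilizer, where it describes the whole exceptional set. The toric models of Section \ref{sec:real} are those of \cite[Section 5.2]{css}, written in one formula. The description of exceptional orbits by a monomial comes from \cite{kt1}, and we use it in the form given by Liu \cite[Section 2]{liu}. That paper, which studies the exceptional orbits of tall spaces without assuming monotonicity, also has a minimization argument similar to the one in Lemma \ref{lem:edges}.

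No result of \cite{css} is used below. Besides standard facts about Hamiltonian actions, the proof of Theorem \ref{thm:main} quotes a formula of Karshon in dimension four and the uniqueness theorem of Karshon and Tolman. Neither involves monotonicity, and both are also used in \cite{css}.

\subsection{Structure of the paper}
Section \ref{sec:tall} collects what we need about tall spaces in general, and Section \ref{sec:monotone} normalizes the monotone ones. Theorem \ref{thm:main} is proved in Section \ref{sec:invariants}. In Section \ref{sec:real} we realize all possible Duistermaat-Heckman functions and deduce Theorems \ref{thm:finite} and \ref{thm:extension}.

\subsection{Conventions}
We write $d=\dim T\geq1$. (If $T$ is trivial, every closed surface is monotone, so this case has to be excluded.) The integral lattice is $\ell\subset\ft$ and $S^1=\R/\Z$. Lebesgue measure on $\ft^*$ gives $\ft^*/\ell^*$ volume one, and the Liouville measure is $\omega^{n}/n!$, where $2n=\dim M$. An inner product on $\ft$ is used to embed $\fh^*$ in $\ft^*$ for each subspace $\fh\subset\ft$, and $\fh^0$ is the annihilator of $\fh$. Normals to facets are always primitive and inward pointing. A polytope is {\bf Delzant} if the normals at each vertex form a basis of $\ell$. It is {\bf reflexive} if its vertices lie in $\ell^*$ and each facet, with normal $\nu$, lies in $\{\pair{\cdot}{\nu}=-1\}$. We write $x^+=\max(x,0)$.

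\section{Compact tall complexity one $T$-spaces and their invariants}\label{sec:tall}

In this section $\comp$ is any compact tall complexity one $T$-space and $\Delta=\Phi(M)$. By the convexity package \cite{atiyah,gs,sjamaar}, $\Delta$ is a $d$-dimensional convex polytope, the map $\Phi:M\to\Delta$ is open and has connected fibers, and the preimage of each face is a connected symplectic submanifold.

\subsection{Local models and exceptional orbits}
Let $p\in M$ have stabilizer $H$, with Lie algebra $\fh$ of dimension $h$. By the local normal form \cite{gs-local,marle}, a neighborhood of the orbit of $p$ is identified with a neighborhood of the orbit of $[1,0,0]$ in
\[
T\times_H(\fh^0\times\C^{h+1}),\qquad
\Phi([t,\mu,z])=\Phi(p)+\mu+\pi\sum_{j=0}^h|z_j|^2\eta_j .
\]
Here $H$ acts on $\C^{h+1}$ through an embedding $H\hookrightarrow(S^1)^{h+1}$, the {\bf slice representation}, whose {\bf weights} $\eta_0,\dots,\eta_h$ span $\fh^*$. Since $\Phi$ is open, $\Delta$ agrees near $\Phi(p)$ with $\Phi(p)+C_p$, where
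\[
C_p=\fh^0+\sum_j\R_{\geq0}\,\eta_j .
\]

The subgroup $H\subset(S^1)^{h+1}$ has codimension one, so it is the kernel of a character $\prod_j\lambda_j^{\xi_j}$ with $\xi\in\Z^{h+1}\smallsetminus\{0\}$. The linear relations among the weights are the multiples of
\[
\sum_j\xi_j\eta_j=0 .
\]
If $\xi$ had entries of both signs, the orbit of $p$ would be isolated in its connected fiber, contradicting tallness. So we may take all $\xi_j\geq0$. We call $\xi$ the {\bf exponent} of $p$.

An orbit is {\bf exceptional} if all other nearby orbits in its fiber of $\Phi$ have strictly smaller stabilizer. We denote the union of the exceptional orbits by $E\subset M$, and set $M_\exc=E/T$.

\begin{lemma}\label{lem:criterion}
In the local model of $p$, the point $[t,\mu,z]$ lies in $E$ if and only if $\sum_{j:\,z_j=0}\xi_j\geq2$. In particular, $E$ is compact and locally connected.
\end{lemma}

\begin{proof}
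Let $K=\{j\mid z_j=0\}$. The stabilizer of $[t,\mu,z]$ is the kernel of $\prod_{j\in K}\lambda_j^{\xi_j}$ in $(S^1)^K$. The points in its fiber are the $[t',\mu,z']$ with $|z'_j|^2=|z_j|^2+\tau\xi_j$ for some $\tau\in\R$. If $\xi$ vanishes on $K$, the nearby ones have the same stabilizer. Otherwise $\tau\geq0$. The value $\tau=0$ gives the same orbit, while $\tau>0$ gives the stabilizer $(S^1)^{\{j\in K\mid \xi_j=0\}}$. This group is strictly smaller unless $\sum_{j\in K}\xi_j=1$. For the last claim, note that the criterion defines a closed subset of the model that is preserved by scaling $(\mu,z)$.
\end{proof}

\begin{corollary}\label{cor:vertices}
The preimage of a vertex $v$ is a connected fixed surface $\Sigma_v$ disjoint from $E$, and $\Delta$ is Delzant. Every other fixed point lies in $E$, and so does every critical point of $\Phi$ over the interior of $\Delta$.
\end{corollary}

\begin{proof}
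If $p\notin E$, then $\xi=(1,0,\dots,0)$ up to order. Thus $\eta_0=0$ and $\eta_1,\dots,\eta_h$ form a basis of the weight lattice of the torus $H$. Hence $\Phi(p)$ lies in the relative interior of a face of codimension $h$, which gives the second sentence.

If $\Phi(p)$ is a vertex, then $C_p$ contains no line. So $H=T$, and $\eta_j=0$ whenever $\xi_j>0$. At most one weight vanishes and $T$ is connected, so $\xi=(1,0,\dots,0)$ up to order. This gives the first sentence.
\end{proof}

By the {\bf $j$th axis} at $p$ we mean the set of points $[1,0,z]$ near $p$ for which $z_j$ is the only non-zero coordinate.

\begin{lemma}\label{lem:axis}
Suppose that $p\in E$, that $\eta_0\neq0$ and that the $0$th axis at $p$ is not contained in $E$. After reordering the other indices, $\xi=(m,1,0,\dots,0)$ with $m\geq1$. Thus $\eta_1=-m\eta_0$, and the $j$th axis lies in $E$ for all $j\geq2$.
\end{lemma}

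\begin{proof}
By Lemma \ref{lem:criterion}, $\sum_{j\geq0}\xi_j\geq2$ and $\sum_{j\geq1}\xi_j\leq1$. The second sum is not zero, since otherwise $\xi_0\eta_0=0$. The last claim is again Lemma \ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:edges}
If $\Phi(E)$ meets a face $\G$ of $\Delta$, then some fixed point lies over the relative interior of an edge of $\G$.
\end{lemma}

\begin{proof}
Choose $\beta\in\ft$ generating a dense subgroup of $T$, and let $p$ minimize $\pair{\Phi}{\beta}$ on $E\cap\Phi^{-1}(\G)$. This set contains $[1,\mu,0]$ for all small $\mu\in\fh^0$. Hence $\beta\in\fh$, and $p$ is fixed.

The function $\pair{\cdot}{\beta}$ is non-constant on every edge, so it attains its minimum on $\G$ only at a vertex. By Corollary \ref{cor:vertices}, $\Phi(p)$ is not a vertex. Therefore one of the weights generating the face of $C_p$ that corresponds to $\G$, say $\eta_0$, satisfies $\pair{\eta_0}{\beta}<0$. The $0$th axis lies over $\G$, so by minimality it misses $E$. By Lemma \ref{lem:axis}, $C_p=\R\eta_0+\sum_{j\geq2}\R_{\geq0}\eta_j$, with $\eta_0,\eta_2,\dots,\eta_d$ linearly independent. So $\Phi(p)$ is in the relative interior of an edge, and this edge lies in $\G$.
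\end{proof}

\subsection{The Duistermaat-Heckman measure at vertices and along edges}
Let $v$ be a vertex. The non-zero weights $\alpha_1,\dots,\alpha_d$ of $\Sigma_v$ are the primitive directions of the edges at $v$. The dual basis $\nu_1,\dots,\nu_d$ consists of the normals to the facets through $v$. The normal bundle of $\Sigma_v$ is a sum of line bundles $L_i$ of weight $\alpha_i$. We set
\[
a_v=\int_{\Sigma_v}\omega,\qquad b_i=c_1(L_i)[\Sigma_v],
\]
and define an affine function on $\ft^*$ by
\[
A_v\Big(v+\sum_it_i\alpha_i\Big)=a_v-\sum_ib_it_i .
\]

\begin{lemma}\label{lem:chamber}
Let $U$ be a convex, relatively open subset of $\Delta$ that misses $\Phi(E)$. For every vertex $v\in U$, the Duistermaat-Heckman measure has density $A_v$ on $U$. In particular, all vertices in $U$ have the same function $A_v$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:vertices}, the interior of $U$ is a connected set of regular values. By the Duistermaat-Heckman theorem \cite{dh}, the density there is the area of the reduced space, and it is an affine function. By the equivariant symplectic neighborhood theorem, near $\Sigma_v$ our space is $\bigoplus L_i$ with a coupling form. So for small $t_i>0$ the reduced space at $v+\sum t_i\alpha_i$ is $\Sigma_v$, with symplectic class $[\omega]-\sum t_ic_1(L_i)$. Its area is the value of $A_v$.
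\end{proof}

Let $e$ be an edge from $v$ to $v'=v+l\alpha$, where $\alpha=\alpha_i$. Then $\Phi^{-1}(e)$ is a compact symplectic four-manifold. The torus acts on it through the character $\alpha$, giving an effective circle action whose moment map $t$ is defined by $\Phi=v+t\alpha$. The extrema of $t$ are $\Sigma_v$ and $\Sigma_{v'}$, and $\Sigma_v$ has self-intersection $b_i$. Each fixed point $p$ over the relative interior of $e$ is isolated, lies at a level $0<t_p<l$, and has circle weights $m_p$ and $-n_p$ with $m_p,n_p\geq1$.

\begin{lemma}\label{lem:edge_formula}
With this notation, for all $t\in\R$,
\begin{equation}\label{eq:edge}
A_{v'}(v+t\alpha)=A_v(v+t\alpha)-\sum_p\frac{t-t_p}{m_pn_p}.
\end{equation}
\end{lemma}

\begin{proof}
Karshon's formula \cite[Lemma 2.12]{karshon} states that the Duistermaat-Heckman density of such a circle action on $(0,l)$ is
\[
a_v-b_it-\sum_p\frac{(t-t_p)^+}{m_pn_p}.
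\]
For $t$ close to $l$, this is the right hand side of \eqref{eq:edge}. The same formula for the opposite action shows that it is also the left hand side. Both sides are affine in $t$.
\end{proof}

\subsection{The uniqueness theorem of Karshon and Tolman}
Let $\bar\Phi:M/T\to\Delta$ be induced by $\Phi$. There are a closed oriented surface $S$ and a map $g:M/T\to S$, orientation preserving on each reduced space, such that $(\bar\Phi,g):M/T\to\Delta\times S$ is a homeomorphism \cite[Section 1]{kt3}. The {\bf genus} of $\comp$ is that of $S$.

A {\bf painting} is a continuous map $g:M_\exc\to S$ such that $(\bar\Phi,g)$ is injective. The map above restricts to a painting, called the painting of $\comp$. Paintings $g:M_\exc\to S$ and $g':M'_\exc\to S'$ are {\bf equivalent} if there are
\begin{itemize}[leftmargin=*]
\item a homeomorphism $i:M_\exc\to M'_\exc$ that preserves moment map values, stabilizers and slice representations, and
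\item an orientation preserving homeomorphism $\zeta:S\to S'$,
\end{itemize}
such that $g'\circ i$ and $\zeta\circ g$ are homotopic through paintings.

\begin{theorem}[{\cite[Theorem 1]{kt2}, as restated in \cite[Section 1]{kt3}}]\label{thm:KT}
Compact tall complexity one $T$-spaces with the same Duistermaat-Heckman measure, the same genus and equivalent paintings are isomorphic.
\end{theorem}

\section{Monotone spaces and the weight sum formula}\label{sec:monotone}

\begin{definition}
A compact tall complexity one $T$-space is {\bf normalized} if $c_1=[\omega]$ and every point $p$ satisfies the {\bf weight sum formula}
\begin{equation}\label{eq:wsf}
\pair{\Phi(p)}{\beta}=-\sum_{j=0}^h\pair{\eta_j}{\beta}\qquad\text{for all }\beta\in\fh .
\end{equation}
\end{definition}

This is the normalization of \cite[Section 3]{css}, except that we record the formula at all points and not only at fixed ones.

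\begin{lemma}\label{lem:normalize}
Let $\comp$ be a compact monotone tall complexity one $T$-space. There are $\lambda>0$ and $w_0\in\ft^*$, depending only on $\Delta$, such that $(M,\lambda\omega,\lambda\Phi+w_0)$ is normalized. If $\Delta$ is reflexive, then $\lambda=1$ and $w_0=0$.
\end{lemma}

\begin{proof}
Write $c_1=\lambda[\omega]$. The equivariant classes $c_1^T$ and $\lambda[\omega-\Phi]$ have the same image in $H^2(M;\R)$, so they differ by an element of $H^2(BT;\R)=\ft^*$. Thus $c_1^T=[\lambda\omega-(\lambda\Phi+w_0)]$ for some $w_0$. Restricting to the orbit of $p$, where $H^2_T(T/H;\R)=\fh^*$, gives \eqref{eq:wsf} for $\lambda\Phi+w_0$.

In particular, $\lambda v+w_0=-\sum_i\alpha_i$ at every vertex $v$. The right hand side depends only on $\Delta$, which has at least two vertices, so $\Delta$ determines $\lambda$ and $w_0$. If $\Delta$ is reflexive, the right hand side is $v$. Finally, let a generic $\beta\in\ft$ attain its minimum on $\Delta$ at $v$ and its maximum at $v'$. Then $\pair{\lambda v+w_0}{\beta}<0<\pair{\lambda v'+w_0}{\beta}$, so $\lambda>0$.
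\end{proof}

Let $\comp$ be normalized. Each vertex satisfies $v=-\sum\alpha_i$, so $v\in\ell^*$ and $\pair{v}{\nu_i}=-1$. Hence $\Delta$ is reflexive, and the origin is an interior point. Evaluating $c_1=[\omega]$ on $\Sigma_v$ and substituting $t_i=\pair{w}{\nu_i}+1$ in the definition of $A_v$, we obtain
\begin{equation}\label{eq:Av}
a_v=\chi(\Sigma_v)+\sum_ib_i,\qquad A_v(w)=\chi(\Sigma_v)-\sum_ib_i\pair{w}{\nu_i}.
\end{equation}

\section{Complete invariants in the monotone case}\label{sec:invariants}

Until Section \ref{sec:proof}, $\comp$ is a normalized space.

\subsection{The genus and a facet without exceptional orbits}

\begin{proposition}\label{prop:facet}
The genus is zero. There are a facet $\F$, with normal $\nu$, and an integer $s\in\{0,-1\}$ such that
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $A_u=2-s\pair{\cdot}{\nu}$ for every vertex $u$ of $\F$,
\item $a_v\geq2+s$ for every vertex $v$ of $\Delta$, and
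\item $\Phi(E)\cap\F=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
At $t=l$, equation \eqref{eq:edge} reads
\begin{equation}\label{eq:areas}
a_{v'}=A_v(v')-\sum_p\frac{l-t_p}{m_pn_p},\qquad\text{where } A_v(v')=a_v-b_il .
\end{equation}
Choose $v$ with $a_v$ minimal. Then all $b_i\leq0$ by \eqref{eq:areas}. Since $0<a_v=\chi(\Sigma_v)+\sum b_i$, the surface $\Sigma_v$ is a sphere and, after reordering, $b_1\in\{0,-1\}$ and $b_2=\dots=b_d=0$. Set $s=b_1$ and $\nu=\nu_1$, and let $\F$ be the facet with normal $\nu$. By \eqref{eq:Av}, (i) holds for $u=v$, and so does (ii).

Suppose that (i) holds for a vertex $u$ of $\F$, and let $e$ be an edge of $\F$ from $u$ to $u'$. Then $A_u(u')=2+s\leq a_{u'}$. By \eqref{eq:areas}, no fixed point lies over the relative interior of $e$. By Lemma \ref{lem:edges}, the compact set $\Phi(E)$ misses $e$, and hence a convex neighborhood of $e$. Lemma \ref{lem:chamber} gives $A_{u'}=A_u$.

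The edge graph of $\F$ is connected, so (i) holds for all vertices of $\F$, and no fixed point lies over the relative interior of an edge of $\F$. Lemma \ref{lem:edges} now gives (iii).
\end{proof}

We fix such $\F$, $\nu$ and $s$, and we write
\[
f(w)=\pair{w}{\nu},\qquad P=\Delta\cap\{f=0\}.
\]
Thus $f\geq-1$ on $\Delta$, with equality exactly on $\F$.

\subsection{The exceptional orbits}
The next result is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $p\in E$. Then $\Phi(p)\in P$ and $\nu\in\fh$. After reordering, $\xi=(1,1,0,\dots,0)$, $\pair{\eta_1}{\nu}>0$ and $\pair{\eta_j}{\nu}=0$ for all $j\geq2$.
\end{proposition}

\begin{proof}
Let $E_0$ be a connected component of $E$. Suppose first that $p$ minimizes $f\circ\Phi$ on $E_0$. Since $[1,\mu,0]\in E_0$ for all small $\mu\in\fh^0$, we have $\nu\in\fh$. By \eqref{eq:wsf},
\[
f(\Phi(p))=-\sum_j\pair{\eta_j}{\nu}.
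\]
This is an integer, and it exceeds $-1$ by Proposition \ref{prop:facet}(iii). So it is non-negative. The weights span $\fh^*$, so the numbers $\pair{\eta_j}{\nu}$ are not all zero. Hence one of them, say $\pair{\eta_0}{\nu}$, is negative.

By minimality, the $0$th axis misses $E$. By Lemma \ref{lem:axis}, $\xi=(m,1,0,\dots,0)$ and $\eta_1=-m\eta_0$. For $j\geq2$ the $j$th axis lies in $E_0$, so $\pair{\eta_j}{\nu}\geq0$, again by minimality. Therefore
\begin{equation}\label{eq:squeeze}
0\leq f(\Phi(p))=(m-1)\pair{\eta_0}{\nu}-\sum_{j\geq2}\pair{\eta_j}{\nu}\leq0 .
\end{equation}
It follows that $f(\Phi(p))=0$, that $m=1$, and that $\pair{\eta_j}{\nu}=0$ for $j\geq2$. This is the claim for $p$.

By Lemma \ref{lem:criterion}, near $p$ the set $E$ is $\{z_0=z_1=0\}$, and $f\circ\Phi$ vanishes on this set. So the minima of $f\circ\Phi$ on $E_0$ form a non-empty, open and closed subset. Hence every point of $E_0$ is a minimum.
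\end{proof}

\begin{corollary}\label{cor:skeleton}
There is an integer $k\geq0$ and a homeomorphism $M_\exc\cong P\times\{1,\dots,k\}$ that takes $\bar\Phi$ to the projection. The stabilizer and the slice representation of $p\in E$ depend only on $\Delta$, $\pm\nu$ and $\Phi(p)$. If $k>0$, then $P$ contains no vertex of $\Delta$.
\end{corollary}

\begin{proof}
Let $p\in E$. By Proposition \ref{prop:key}, $H$ is the torus $\{\lambda_0\lambda_1=1\}\subset(S^1)^{h+1}$. So $\eta_0=-\eta_1$, and $\eta_1,\dots,\eta_h$ is a basis of the weight lattice of $H$. As $\nu$ is primitive, it is the first vector of the dual basis $\nu,\nu'_2,\dots,\nu'_h$. Moreover,
\[
C_p=\fh^0+\R\eta_1+\sum_{j\geq2}\R_{\geq0}\eta_j=\{w\mid\pair{w}{\nu'_j}\geq0\text{ for all }j\geq2\}.
\]
Thus $\nu'_2,\dots,\nu'_h$ are the normals to the facets through $\Phi(p)$. Together with $\nu$ they determine $H$ and the weights. Replacing $\nu$ by $-\nu$ only exchanges $\eta_0$ and $\eta_1$.

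Near the orbit of $p$, the space $M_\exc=\{z_0=z_1=0\}/T$ has coordinates $\mu,|z_2|^2,\dots,|z_h|^2$. So $\bar\Phi$ maps it homeomorphically onto a neighborhood of $\Phi(p)$ in $\Phi(p)+(C_p\cap\{f=0\})$, that is, in $P$. Hence $\bar\Phi:M_\exc\to P$ is a local homeomorphism. It is a finite covering because $M_\exc$ is compact, and the covering is trivial because $P$ is convex. The last claim follows from Corollary \ref{cor:vertices}.
\end{proof}

\subsection{The Duistermaat-Heckman function}

\begin{theorem}\label{thm:DH}
The Duistermaat-Heckman measure has the density
\begin{equation}\label{eq:DH}
\rho=2-sf-kf^+
\end{equation}
on $\Delta$. This function is positive on $\Delta$, and $(s,k)$ is one of $(0,0)$, $(-1,0)$, $(-1,1)$, $(-1,2)$.
\end{theorem}

\begin{proof}
If $k=0$, the formula follows from Proposition \ref{prop:facet}(i) and Lemma \ref{lem:chamber} with $U=\Delta$. Let $k>0$. The sets $U_\pm=\Delta\cap\{\pm f>0\}$ miss $\Phi(E)$, and each contains a vertex. By Lemma \ref{lem:chamber}, the density on $U_\pm$ is an affine function $A_\pm$, and $A_-=2-sf$.

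Let $u$ be a vertex of $\F$. Let $e$ be the edge at $u$ that leaves $\F$, with primitive direction $\alpha$ and other endpoint $u'$. Then $f(u+t\alpha)=t-1$. The integer $f(u')$ exceeds $-1$, and it is not $0$ by Corollary \ref{cor:skeleton}. So $f(u')\geq1$ and $A_{u'}=A_+$.

The fixed points over the relative interior of $e$ are exceptional, so they lie over $u+\alpha$. Conversely, exactly $k$ exceptional orbits lie over $u+\alpha$. This point is on $d-1$ facets, so by the proof of Corollary \ref{cor:skeleton} these orbits are fixed points, with weights $\pm\alpha$ along $\Phi^{-1}(e)$. Equation \eqref{eq:edge} therefore says that
\[
A_+=A_--kf\quad\text{on the line }u+\R\alpha .
\]
As $u$ runs over the vertices of $\F$, these lines affinely span $\ft^*$. Hence $A_+=A_--kf$ everywhere, which proves \eqref{eq:DH}.

By Proposition \ref{prop:facet}(ii), $2-(s+k)f(u')=a_{u'}\geq2+s$. Since $f(u')\geq1$ and $k>0$, this forces $s=-1$ and $k\leq2$. Finally, for any $k$, the function $\rho$ is concave and $\rho(v)=a_v>0$ at each vertex $v$. So $\rho>0$ on $\Delta$.
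\end{proof}

\subsection{The Duistermaat-Heckman function determines the space}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Isomorphic spaces have the same Duistermaat-Heckman measure. Conversely, suppose that the measures agree. Their common support $\Delta$ is the moment polytope of both spaces. By Lemma \ref{lem:normalize}, the same rescaling and translation normalizes both, so we may assume that they are normalized. Both have genus zero by Proposition \ref{prop:facet}.

We mark the data of the second space with primes. By Theorem \ref{thm:DH},
\[
sf+kf^+=s'f'+k'(f')^+
\]
near the origin, and so on all of $\ft^*$ by homogeneity. Adding the values at $w$ and $-w$ gives $k|f|=k'|f'|$. Since $\nu$ and $\nu'$ are primitive, $k=k'$, and $\nu'=\pm\nu$ if $k>0$.

If $k=0$, both paintings have empty domain. If $k>0$, then Corollary \ref{cor:skeleton} identifies both $M_\exc$ and $M'_\exc$ with $P\times\{1,\dots,k\}$, compatibly with moment map values, stabilizers and slice representations. A painting of $P\times\{1,\dots,k\}$ is the same thing as a continuous map from $P$ to the space of ordered $k$-tuples of distinct points in $S^2$. This space is path-connected and $P$ is contractible, so any two paintings are homotopic through paintings. In either case Theorem \ref{thm:KT} gives an isomorphism.
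\end{proof}

\section{Toric models and finiteness}\label{sec:real}

\subsection{Realization}
Every normalized space satisfies the hypotheses of the next result, by Corollary \ref{cor:skeleton} and Theorem \ref{thm:DH}. Hence it completes the list of possible Duistermaat-Heckman functions.

\begin{proposition}\label{prop:real}
Let $\Delta\subset\ft^*$ be a reflexive Delzant polytope, let $\F$ be a facet with normal $\nu$, and set $f=\pair{\cdot}{\nu}$. Let $(s,k)$ be one of the four pairs in Theorem \ref{thm:DH}. Assume that $\rho=2-sf-kf^+$ is positive on $\Delta$ and, if $k>0$, that $f$ vanishes at no vertex. Then there is a compact toric $(T\times S^1)$-manifold with $c_1=[\omega]$ whose underlying $T$-space is tall, with moment polytope $\Delta$ and Duistermaat-Heckman function $\rho$.
\end{proposition}

\begin{proof}
Write $k=k_1+k_2$ with $k_1,k_2\in\{0,1\}$, and set
\[
\Delta'=\{(w,y)\in\Delta\times\R\mid -1+k_2f(w)^+\leq y\leq 1-sf(w)-k_1f(w)^+\}.
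\]
The fiber of $\Delta'$ over $w\in\Delta$ is an interval of length $\rho(w)>0$. The polytope $\Delta'$ is defined by the inequalities $\pair{\cdot}{\gamma}\geq-1$, where $\gamma\in\ell\times\Z$ runs over
\begin{itemize}[leftmargin=*]
\item the side vectors $(\nu',0)$, with $\nu'$ the normal to a facet of $\Delta$,
\item the floor vectors $(-j\nu,1)$, with $j\in\{0,k_2\}$, and
\item the ceiling vectors $(-(s+j)\nu,-1)$, with $j\in\{0,k_1\}$.
\end{itemize}

At a vertex $(w,y)$ of $\Delta'$, at least $d+1$ of these vectors are active, meaning that they give equality. At most $d$ of them are side vectors. Since $\rho(w)>0$, the others are all floor vectors or all ceiling vectors. If there is just one other, then $w$ is a vertex of $\Delta$, and the active vectors form a basis of $\ell\times\Z$.

If there are two others, they differ by $(\nu,0)$, and we have $k>0$ and $f(w)=0$. Then $w$ lies on at least $d-1$ facets and is not a vertex, so it lies in the relative interior of an edge. At one endpoint of this edge $f$ is a negative integer, so that endpoint is in $\F$. The facets through it are $\F$ and the $d-1$ facets through $w$, and their normals form a basis of $\ell$. Again the active vectors form a basis of $\ell\times\Z$.

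Hence $\Delta'$ is Delzant and reflexive. The corresponding toric manifold \cite{delzant} has $c_1=[\omega]$, since both classes are Poincar\'e dual to the sum of the preimages of the facets \cite{guillemin}. Its Duistermaat-Heckman measure is Lebesgue measure on $\Delta'$, which projects to the measure with density $\rho$ on $\Delta$. No fiber of $\Delta'\to\Delta$ is a point, so the underlying $T$-space is tall.
\end{proof}

\subsection{Finiteness, toric extensions and Fano structures}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If $\Delta$ is reflexive, the space is normalized by Lemma \ref{lem:normalize}. By Theorems \ref{thm:main} and \ref{thm:DH}, it is determined by a facet of $\Delta$ and one of four pairs $(s,k)$. This proves the first statement.

If $c_1=[\omega]$, a translation normalizes the space and makes $\Delta$ reflexive. The origin is then the only interior lattice point of $\Delta$. By \cite{lz}, there are finitely many lattice polytopes in $\ft^*$ with this property up to $\mathrm{GL}(\ell^*)$. So the second statement follows from the first.
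\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
By Lemma \ref{lem:normalize}, we may assume that $\comp$ is normalized. Proposition \ref{prop:real} gives a monotone toric manifold whose underlying $T$-space is tall and has the same Duistermaat-Heckman function. By Theorem \ref{thm:main}, this $T$-space is isomorphic to $\comp$, so the action extends.

Delzant's construction \cite{delzant,guillemin} presents a compact symplectic toric manifold as a smooth toric variety with an invariant K\"ahler form. In particular, the complexification of $T\times S^1$, and hence $T_\C$, acts effectively and holomorphically. Since $c_1=[\omega]$ is a K\"ahler class, the anticanonical bundle is ample by the Kodaira embedding theorem.
\end{proof}

\end{document}
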